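\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\HH{{\mathbb H}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\cE{{\cal E}}
\def\cV{{\cal V}}
\def\be{{\bf e}}
\def\bp{{\bf p}}
\def\Comm{\operatorname{Comm}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Closed Geodesics and Pants at the Smallest Scales on a Hyperbolic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L.~Bowen proved that on a generic closed hyperbolic surface the two ends of a geodesic segment of length $L$ become independent when the segment is slid sideways much farther than $e^{-L/2}$. From this he counted closed geodesics in windows of angular width $e^{-L/2}$. We give a necessary and sufficient condition for this independence on every closed surface, and we describe all the limit measures. We then count closed geodesics in windows of every width. The expected asymptotic holds for most positions of the window as soon as the expected number tends to infinity, while on every surface it fails for some positions. As applications, the feet of immersed pants equidistribute on most arcs down to their mean spacing, and immersed four-holed spheres can be counted with twist in any interval of length $e^{-(1/2-\eta)L}$.
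\end{abstract}

\section{Introduction}

This work starts from two questions suggested by L.~Bowen's paper \cite{Bow}. The equidistribution theorems proven there assume that the surface has no orientation-reversing hidden symmetry. They also see the closed geodesics of length about $L$ at angular resolution $e^{-L/2}$, although these geodesics cross a unit segment about $e^L$ times.

\begin{question}
What takes the place of these theorems on an arbitrary closed hyperbolic surface?
\end{question}

\begin{question}\label{q:scale}
Do long closed geodesics equidistribute in a window whenever the expected number of them is large?
\end{question}

We answer the first question with an exact criterion. The answer to the second is yes for most positions of the window, with no loss in the range, and it is no if all positions are required.

The surface subgroup and Ehrenpreis conjectures, which prompted \cite{Bow}, were later proven by Kahn and Markovic \cite{KM1}, \cite{KM2}. Their equidistribution estimates come from exponential mixing and hold on every surface, but at much coarser scales than the ones studied here.

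\subsection{Equidistribution Results}

Let $S=\Gamma\backslash\HH^2$ be any closed oriented hyperbolic surface. Let $\lambda$ be the Haar probability measure on $T_1(S)$, and put $\cV=vol(T_1(S))=2\pi\, area(S)$. Write $\Comm^-(\Gamma)$ for the set of orientation-reversing isometries of $\HH^2$ that commensurate $\Gamma$.

For $w\in T_1(\HH^2)$, let $w_t$ be the result of sliding $w$ a distance $t$ to the right along the perpendicular geodesic. Let $G_s$ be the geodesic flow. Denote by $\mu_{w,r,L}$ the image of the uniform probability measure on $[0,r]$ under
\[
t\mapsto (\Gamma w_tG_{-L/2},\,\Gamma w_tG_{L/2})\in T_1(S)\times T_1(S).
\]
Theorem 1.4 of \cite{Bow} says that if $\Comm^-(\Gamma)$ is empty, then $\mu_{w,r,L}\to\lambda\times\lambda$ uniformly in $w$ as $L$ and $re^{L/2}$ tend to infinity.

Identify $T_1(\HH^2)$ with $PSL_2(\R)$ and represent isometries by matrices of determinant $\pm1$. The upper left entry $(v^{-1}cv)_{11}$ vanishes exactly when $c$ sends the forward endpoint of $v$ to its backward endpoint. For $c\in\Comm^-(\Gamma)$ define
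\[
\Delta_c(w,r)=\inf_{c'\in\Gamma c\Gamma}\ \max_{0\le t\le r}\big|(w_t^{-1}c'w_t)_{11}\big|.
\]

\begin{thm}\label{thm:limits}
Let $w_n\in T_1(\HH^2)$, $0<r_n\le1$ and $r_ne^{L_n/2}\to\infty$. Then $\mu_{w_n,r_n,L_n}$ converges weak* to $\lambda\times\lambda$ if and only if
\begin{equation}\label{eqn:criterion}
e^{L_n/2}\Delta_c(w_n,r_n)\to\infty\quad\text{for every } c\in\Comm^-(\Gamma).
\end{equation}
Every limit point other than $\lambda\times\lambda$ is singular and has the form $\int_0^1\lambda_{c,P(s)}\,ds$, where $c\in\Comm^-(\Gamma)$ and $P'''=r^2P'$ for a limit point $r$ of $(r_n)$.
\end{thm}

The measures $\lambda_{c,\tau}$ are Haar measures on finite covers of $T_1(S)$, defined in section \ref{section:equidistribution}. The criterion divides surfaces into three classes, and a new exponent appears in the second.

\begin{cor}\label{cor:three}
Let $r(L)>0$. The convergence $\mu_{w,r(L),L}\to\lambda\times\lambda$ as $L\to\infty$ holds uniformly in $w$
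\begin{enumerate}
\item exactly when $r(L)e^{L/2}\to\infty$, if $\Comm^-(\Gamma)$ is empty;
\item exactly when $r(L)e^{L/4}\to\infty$, if $\Comm^-(\Gamma)$ is nonempty but contains no reflection;
\item for no function $r$, if $\Comm^-(\Gamma)$ contains a reflection.
\end{enumerate}
\end{cor}

The proofs use Ratner's joining theorem, as in \cite{Bow}, and an explicit form of the linearization method of \cite{DM}. Related results on translates of a fixed curve, or of shrinking arcs of it, are in \cite{Shah}, \cite{Yang} and \cite{Shin}. For arithmetic lattices, effective forms of Ratner's theorem on the product are given in \cite{LMW}.

We turn to closed geodesics. An oriented geodesic has \emph{coordinates} $(t,\alpha)\in\R\times(-\pi/2,\pi/2)$ relative to $w$ if it is tangent to the vector obtained by turning $w_t$ through the angle $\alpha$. For $1\ne g\in\Gamma$, let $\ell_g$ be its translation length and let $(t_g,\alpha_g)$ be the coordinates of its axis, when these exist. A \emph{window} is a product $W$ of two intervals, and $|W|$ is its area. For an interval $J$ put
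\begin{align*}
N&=N_L(w;W,J)=\#\{g\in\Gamma:\ \ell_g\in L+J,\ (t_g,\alpha_g)\in W\},\\
E&=E_L(W,J)=\frac{e^L}{\cV}\int_W\cos\alpha\,dt\,d\alpha\int_Je^u\,du,\qquad \cE=e^L|W|.
\end{align*}
Thus $N$ is a function on $T_1(S)$. It counts the crossings of a segment by closed geodesics with prescribed length and angle.

\begin{thm}\label{thm:windows}
Fix a compact window $K\subset\R\times(-\pi/2,\pi/2)$ and $b>0$. There are $\kappa=\kappa(S)\in(0,1)$ and $C>0$ such that the following hold for all $L\ge C$, all windows $W\subset K$ and all intervals $J\subset[-b,b]$.
\begin{itemize}
\item[(a)] If $\rho\ge1$ and both sides of $W$ have length at least $\rho e^{-L/2}$, then $|N-E|\le C\rho^{-\kappa}\cE$ for every $w$.
\item[(b)] Whatever the shape of $W$, if $\cE\ge2$ and $1\le\rho\le\cE^{1/4}$ then
\[
\int_{T_1(S)}\big(|N-E|-C\rho^{-\kappa}\cE\big)_+^2\,d\lambda\le C\rho^2\,\cE\log\cE.
\]
\end{itemize}
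In particular, for fixed $J$, $N/E\to1$ in $L^2(\lambda)$ whenever $E\to\infty$, and the error is bounded by a negative power of $E$.
\end{thm}

The last assertion covers the whole possible range. Since $N$ is an integer, $N/E$ cannot tend to $1$ for all $J$ while $\cE$ stays bounded.

Part (a) is a renormalized form of the equidistribution of horocycles. Part (b) is the main point. Its proof compares a thin window with a wider one, a device that goes back to Roth's work on Heilbronn's problem \cite{Roth}. For global error terms in the equidistribution of closed geodesics see \cite{JPZ}. For small-scale results on geodesics of a given discriminant on the modular surface see \cite{HR}.

Now let $W=[0,r]\times(a_1\theta,a_2\theta)$ with $0<r\le1$ and $\theta=\theta(L)$. We say that \emph{the angle formula holds} if $N/E\to1$ as $L\to\infty$ for all fixed $a_1<a_2$ and all bounded $J$ of positive length. Theorem 1.5 of \cite{Bow} is the angle formula when $\Comm^-(\Gamma)$ is empty, $\theta=e^{-L/2}$ and $re^{L/2}\to\infty$.

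\begin{thm}\label{thm:angle}
On every closed surface $S$ the following hold.
\begin{itemize}
\item[(a)] For $\theta=e^{-L/2}$, the angle formula holds along every sequence as in theorem \ref{thm:limits} that satisfies (\ref{eqn:criterion}). If $\Comm^-(\Gamma)$ is nonempty, there is a $w$ for which it fails whenever $r=o(e^{-L/4})$. If $\Comm^-(\Gamma)$ contains a reflection, there is a $w$ for which it fails for all $r$.
\item[(b)] For fixed $r$ and $\theta=L^{1+\eta}e^{-L}$ with $\eta>0$, it holds for almost every $w$.
\item[(c)] For fixed $r$ and $\theta=e^{-\beta L}$ with $1/2\le\beta<1$, it holds for all $w$ outside a set of Hausdorff dimension at most $4-1/\beta<3$.
\item[(d)] There are $\beta_0<1$ and $w$ such that it fails for $r=1$ and $\theta=e^{-\beta L}$, for every $\beta>\beta_0$.
\end{itemize}
\end{thm}

Part (d) is the negative half of the answer to question \ref{q:scale}. We do not determine the largest $\beta$ for which every $w$ satisfies the angle formula on a generic surface.

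\subsection{Counting Pants Immersions}

Fix $\epsilon>0$ and the sidelengths $r_1,r_2,r_3$ of a nondegenerate triangle. Put $L_i=r_iL$. We consider locally isometric immersions into $S$ of pairs of pants with numbered geodesic boundary components, the $i$-th having length in $L_i+(-\epsilon,\epsilon)$. The \emph{foot} of such a pair of pants is the initial point of the shortest arc from the first boundary component to the second.

Let $\gamma$ be a closed oriented geodesic, possibly a multiple cover, of length $\ell_\gamma\in L_1+(-\epsilon,\epsilon)$. Let $v$ be tangent to $\gamma$. Denote by $\Pi(\gamma,v,\delta)$ the number of these pants that have first boundary component $\gamma$, lie to its right, and have their foot on the arc of length $\delta$ starting at $v$. If the arc overlaps itself, feet are counted with multiplicity. We measure sets of pairs $(\gamma,v)$ by arclength. Put
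\[
D=e^{(L_2+L_3-L_1)/2},\qquad D_\gamma=\frac{4(e^{\epsilon/2}-e^{-\epsilon/2})^2}{\cV}\,e^{(L_2+L_3-\ell_\gamma)/2}.
\]

\begin{thm}\label{thm:twist}
There is $\kappa'>0$ such that the following hold for $0<\delta\le1$.
\begin{itemize}
\item[(a)] If $X=\delta D^{1/2}$ is large, then $\Pi(\gamma,v,\delta)=\delta D_\gamma(1+O(X^{-\kappa'}))$ for all $(\gamma,v)$.
\item[(b)] If $r_1\ge\min(r_2,r_3)$ and $X=\delta D$ is large, then the same formula holds for all but a proportion $O(X^{-\kappa'})$ of the pairs $(\gamma,v)$.
\end{itemize}
\end{thm}

Theorem 1.8 of \cite{Bow} reaches the scale $D^{-1/2}$ on generic surfaces, and it is suggested there that this scale is probably not optimal. Part (b) reaches, for most arcs, the mean spacing $D^{-1}$ of the feet. Below that scale most arcs contain no foot. When $r_1=r_2=r_3=1$ the two scales are $e^{-L/4}$ and $e^{-L/2}$. On a general surface, \cite{KM2} and \cite{Luo} treat arcs of length $e^{-qL}$, where $q$ is a small constant determined by the rate of mixing.

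The exceptional arcs do not affect the count of four-holed spheres. Let $r_1=r_2=r_3=1$. For an interval $I\subset\R$, let $T_L(I)$ be the number of ways to choose $\gamma$, a pair of pants on its right, a pair of pants on its left, and a twist $\tau\in I$ such that moving a distance $\tau$ along $\gamma$ takes the first foot to the second.

\begin{thm}\label{thm:spheres}
Let $\eta>0$. Uniformly over all intervals $I$ with $e^{-(1/2-\eta)L}\le|I|\le1$,
\[
T_L(I)\sim\frac{32\,\epsilon\,(e^{\epsilon/2}-e^{-\epsilon/2})^4}{\cV^2}\,|I|\,e^{2L}.
\]
\end{thm}

In \cite{Bow} the interval is fixed and the surface is generic. Our proof uses the incidence theorem of Guth, Solomon and Wang \cite{GSW}.

\subsubsection{Organization of Paper}
\begin{itemize}
\item section \ref{section:equidistribution}: theorem \ref{thm:limits} and corollary \ref{cor:three}.
\item section \ref{section:isometry}: theorems \ref{thm:windows} and \ref{thm:angle}.
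\item section \ref{section:pants}: theorems \ref{thm:twist} and \ref{thm:spheres}.
\item section \ref{section:calculations}: the matrix identities used along the way.
\end{itemize}

\section{Notation}

We use the matrices
\[
G_s=\begin{bmatrix}e^{s/2}&0\\0&e^{-s/2}\end{bmatrix},\quad
U_s=\begin{bmatrix}1&s\\0&1\end{bmatrix},\quad
V_s=\begin{bmatrix}1&0\\s&1\end{bmatrix},\quad
k=\begin{bmatrix}0&1\\1&0\end{bmatrix},
\]
\[
B_t=\begin{bmatrix}\cosh\frac t2&\sinh\frac t2\\ \sinh\frac t2&\cosh\frac t2\end{bmatrix},\qquad
R_\alpha=\begin{bmatrix}\cos\frac\alpha2&\sin\frac\alpha2\\-\sin\frac\alpha2&\cos\frac\alpha2\end{bmatrix}.
\]
Here $k$ is a reflection, $kG_sk=G_{-s}$, $kU_sk=V_s$ and $kB_t=B_tk$. We have $T_1(S)=\Gamma\backslash PSL_2(\R)$ and $w_t=wB_t$. The geodesic with coordinates $(t,\alpha)$ is tangent to $wB_tR_\alpha$. Throughout,
\[
Q=e^{L/2},\qquad w_t^\pm=w_tG_{\pm L/2}.
\]
Distances come from a left-invariant metric on $PSL_2(\R)$. The notation $F\ll F'$ means $F=O(F')$, and $F\asymp F'$ means $F\ll F'\ll F$. Implied constants may depend on $S$ and on the data fixed in each theorem.

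\section{Equidistribution Theorems}\label{section:equidistribution}

\subsection{Invariant Measures on the Product}

Call a measure on $T_1(S)\times T_1(S)$ \emph{invariant} if it is preserved by the flow $(x,y)\mapsto(xU_s,yV_s)$. As $L\to\infty$,
\[
G_{L/2}B_{2s/Q}G_{-L/2}\to U_s,\qquad G_{-L/2}B_{2s/Q}G_{L/2}\to V_s.
\]
So every limit of measures $\mu_{w,r,L}$ with $L,rQ\to\infty$ is invariant. This is the observation behind \cite{Bow}.

For $c\in\Comm^-(\Gamma)$ and $\tau\in\R$ let
\[
Y_{c,\tau}=\{(\Gamma g,\Gamma c^{-1}gU_\tau k):g\in PSL_2(\R)\}.
\]
This set depends on $c$ only through $\Gamma c\Gamma$. It is a copy of the compact space $(\Gamma\cap c\Gamma c^{-1})\backslash PSL_2(\R)$, on which the flow is the horocycle flow. By \cite{Fur} it carries a unique invariant probability measure $\lambda_{c,\tau}$. For the same reason, every invariant probability measure on the product has both marginals equal to $\lambda$. Ratner's classification of joinings, applied to the lattices $\Gamma$ and $k\Gamma k$, therefore reads as follows.

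\begin{thm}[\cite{Rat}]\label{thm:ratner}
Every ergodic invariant probability measure is either $\lambda\times\lambda$ or one of the measures $\lambda_{c,\tau}$.
\end{thm}

\begin{lem}\label{lem:discrete}
Let $Z\subset\Comm(\Gamma)$ be a finite union of double cosets of $\Gamma$. Suppose $z_n\in Z$, $g_n\in PSL_2(\R)$ and $g_n^{-1}z_ng_n\to z$. Then $z_n$ is conjugate to $z$ for all large $n$. If $z=U_\tau$, then $z_n=1$ for all large $n$.
\end{lem}

\begin{proof}
The set $Z$ is a finite union of cosets of $\Gamma$, so it is closed and discrete. After conjugating $z_n$ by elements of $\Gamma$ we may assume that $(g_n)$ is bounded. Every subsequence then has a further subsequence along which $g_n$ converges and $z_n$ is constant. This proves the first statement. A parabolic element has conjugates tending to $1$, so the first statement shows that $Z$ contains no parabolic element. The second statement follows.
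\end{proof}

\subsection{Hypercycles Near an Exceptional Orbit}

Given $w$, $L$ and $c\in\Comm^-(\Gamma)$, put
\[
f_c(t)=(w_t^{-1}cw_t)_{11},\qquad h_c(t)=(w_t^-)^{-1}c\,w_t^+k.
\]
Then $w_t^+=c^{-1}w_t^-h_c(t)k$. So $(\Gamma w_t^-,\Gamma w_t^+)$ is close to $Y_{c,\tau}$ when $h_c(t)$ is close to $U_\tau$. By lemma \ref{lem:h}, the trace of $h=h_c$ is independent of $t$, and $f=f_c$ satisfies
\begin{equation}\label{eqn:h}
f'''=f',\qquad h_{12}=Qf,\qquad h_{11}-h_{22}=2f',\qquad h_{21}=(f-2f'')/Q.
\end{equation}
We choose the sign of the matrix $c$ so that $\tr h\ge0$.

\begin{lem}\label{lem:poly}
Let $I$ be an interval with $|I|\le1$, and let $\|\cdot\|$ be the supremum norm on $I$.
\begin{enumerate}
\item $\|f'\|\ll\|f\|/|I|$ and $\|f''\|\ll\|f\|/|I|^2$.
\item If $f\ne0$, the set $\{t\in I:|f(t)|\le\eta\|f\|\}$ has measure $O(\eta^{1/2}|I|)$.
\item If $\|Qf\|\le A$ and $Q|I|\ge1/\delta\ge1$, then $h(t)=U_{Qf(t)}+O_A(\delta)$ on $I$.
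\end{enumerate}
\end{lem}

\begin{proof}
Translate $I$ into $[0,1]$. Since $f'''=f'$, the function $e^tf(t)$ is a quadratic polynomial in $e^t$. So (1) follows from Markov's inequality for polynomials. For (2), a set of measure $m$ contains three points at mutual distance at least $m/3$, and we apply Lagrange interpolation at these points.

In (3), part (1) and (\ref{eqn:h}) give $h_{11}-h_{22}=O_A(\delta)$ and $h_{21}=O_A(\delta^2)$. Since $\det h=1$ and $\tr h\ge0$, both diagonal entries are $1+O_A(\delta)$.
\end{proof}

\begin{proof}(of theorem \ref{thm:limits})
Write $\mu_n=\mu_{w_n,r_n,L_n}$, and pass to a subsequence along which $\mu_n\to\mu$. It suffices to identify $\mu$ according to whether (\ref{eqn:criterion}) holds along this subsequence.

\emph{Suppose (\ref{eqn:criterion}) fails.} Along a further subsequence there are $c_n\in\Gamma c\Gamma$ for which the functions $P_n(s)=Q_nf_{c_n}(r_ns)$ are uniformly bounded on $[0,1]$. They satisfy $P_n'''=r_n^2P_n'$. By lemma \ref{lem:poly}(1) we may assume that they converge uniformly to a solution $P$ of $P'''=r^2P'$.

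Consider the part of $\mu_n$ coming from $s$ in a closed interval $I\subset[0,1]$. Each of its limit points is invariant. By lemma \ref{lem:poly}(3) it is supported on $\bigcup_{\tau\in P(I)}Y_{c,\tau}$. So it is a mixture of the measures $\lambda_{c,\tau}$ with $\tau\in P(I)$. Since $\lambda_{c,\tau}$ is continuous in $\tau$, taking finer and finer partitions of $[0,1]$ gives $\mu=\int_0^1\lambda_{c,P(s)}ds$. This measure is singular because its support has dimension at most $4$.

\emph{Suppose (\ref{eqn:criterion}) holds.} The group $\Comm(\Gamma)$ is countable. By theorem \ref{thm:ratner} it is enough to show that $Y=\bigcup_{|\tau|<A}Y_{c,\tau}$ is $\mu$-null for each $c$ and each $A\ge1$. Fix $A'>3A$, and let $\delta>0$ be small. Put
\[
{\cal O}=\{h\in PSL_2(\R):|h_{12}|<A,\ |h_{11}-h_{22}|<\delta,\ |h_{21}|<\delta^2\}.
\]
The pairs $(\Gamma x,\Gamma y)$ such that $x^{-1}c'yk\in{\cal O}$ for some $c'\in\Gamma c\Gamma$ form an open set ${\cal U}\supset Y$.

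Let $n$ be large and drop it from the notation. Suppose $h_{c'}(t_0)\in{\cal O}$, with $t_0\in[0,r]$ and $c'\in\Gamma c\Gamma$. Let $I(c',t_0)$ be the component of $t_0$ in the set $\{t\in[0,r]:|Qf_{c'}(t)|\le A'\}$. For $f=f_{c'}$ we have
\[
f(t_0+u)=f(t_0)+f'(t_0)\sinh u+f''(t_0)(\cosh u-1).
\]
By (\ref{eqn:h}), $|f(t_0)|\le A/Q$, $|f'(t_0)|\le\delta/2$ and $|f''(t_0)|\le(A/Q+Q\delta^2)/2$. Hence $|Qf(t_0+u)|\le3A$ for $|u|\le1/(\delta Q)$. Since $rQ\to\infty$, it follows that $Q|I(c',t_0)|\ge1/\delta$. By lemma \ref{lem:poly}(3), on all of this interval $h_{c'}$ stays within $O_{A'}(\delta)$ of $\{U_\tau:|\tau|\le A'\}$.

Suppose that two such intervals, belonging to $c_1$ and $c_2$, share a point $t$. Then
\[
h_{c_1}(t)h_{c_2}(t)^{-1}=(w_t^-)^{-1}c_1c_2^{-1}w_t^-
\]
is within $O_{A'}(\delta)$ of $\{U_\tau:|\tau|\le2A'\}$. Apply lemma \ref{lem:discrete} to $Z=\Gamma c\Gamma c^{-1}\Gamma$. If $\delta$ is small enough in terms of $c$ and $A'$, it forces $c_1=c_2$. So any two of the intervals are equal or disjoint.

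By (\ref{eqn:criterion}), none of the intervals is all of $[0,r]$. So on each one the maximum of $|Qf_{c'}|$ equals $A'$. By lemma \ref{lem:poly}(2), the inequality $|Qf_{c'}|<A$ holds on a proportion $O((A/A')^{1/2})$ of each. Therefore
\[
\mu(Y)\le\liminf\mu_n({\cal U})\ll(A/A')^{1/2}.
\]
Now let $A'\to\infty$.
\end{proof}

\begin{proof}(of corollary \ref{cor:three})
If $rQ$ is bounded along a sequence, then the measures lie on curves of bounded length and cannot converge to $\lambda\times\lambda$. In proving sufficiency we may assume $r\le1$, by subdividing. So (1) follows from theorem \ref{thm:limits}.

Suppose $r_n^2Q_n\to\infty$, and suppose $Q_nf_{c_n}$ is bounded on $[0,r_n]$ for some $c_n\in\Gamma c\Gamma$. By lemma \ref{lem:poly}(1), $f_{c_n}$ and its first two derivatives tend to $0$. By lemma \ref{lem:h}, $w_n^{-1}c_nw_n\to k$. So $c_n$ is a reflection for large $n$, by lemma \ref{lem:discrete}. This proves sufficiency in (2).

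Now let $c\in\Comm^-(\Gamma)$ have trace $s$. It is conjugate to $V_sk$. Since $c$ reverses orientation and commutes with itself, the conjugating element can be taken in $PSL_2(\R)$. So there is a $w$ with
\begin{equation}\label{eqn:special}
w^{-1}cw=V_sk,\qquad\text{and then}\qquad f_c(t)=-\tfrac s2(\cosh t-1)
\end{equation}
by lemma \ref{lem:h}. For this $w$, (\ref{eqn:criterion}) fails along any sequence with $r^2Q$ bounded. This proves necessity in (2). If $c$ is a reflection, then $s=0$ and $h_c\equiv1$. So $\mu_{w,r,L}$ is supported on $Y_{c,0}$ for all $r$ and $L$, which proves (3).
\end{proof}

\section{Counting Isometries in $\Gamma$}\label{section:isometry}

\subsection{Wide Windows}

For a compactly supported continuous function $\psi$ on $PSL_2(\R)$, put
\begin{equation}\label{eqn:Psi}
\Psi(\Gamma g_1,\Gamma g_2)=\sum_{g\in\Gamma}\psi(g_1^{-1}gg_2).
\end{equation}
Since $S$ is compact, the number of nonzero terms is bounded in terms of the support of $\psi$. For every $x$ we have $\int\Psi(x,y)d\lambda(y)=\cV^{-1}\int\psi\,dvol$.

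We also use the following theorem of Burger \cite{Bur}. There is $\kappa_0>0$ such that the average of a smooth function $F$ on $T_1(S)$ over any horocycle arc of length $T\ge1$ equals $\lambda(F)+O(\|F\|_{C^3}T^{-\kappa_0})$.

\begin{lem}\label{lem:box}
There is $\kappa_1>0$ with the following property. Let $g_1,g_2\in PSL_2(\R)$, let $\Sigma\subset\R^2$ be a square of side $T\ge1$ parallel to the axes, and let $J$ be a subinterval of a fixed bounded interval. Then the number of $g\in\Gamma$ such that $g_1^{-1}gg_2=V_\xi G_uU_\eta$ with $(\xi,\eta)\in\Sigma$ and $u\in J$ is
\[
\frac{2T^2}{\cV}\int_Je^u\,du+O(T^{2-\kappa_1}).
\]
\end{lem}

\begin{proof}
By monotonicity we may assume that $T$ is large. Let $\varphi\ge0$ be smooth, supported in $[-1,1]$, with integral $1$. Let $\psi(V_\xi G_uU_\eta)=\varphi(\xi)\chi(u)\varphi(\eta)$, with $\chi\geq0$ smooth. Let $\Sigma'$ be $\Sigma$ enlarged or shrunk by $1$ on each side. Burger's theorem in the variable $\eta$, together with lemma \ref{lem:bruhat}(1), gives
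\[
\iint_{\Sigma'}\Psi(\Gamma g_1V_\xi,\Gamma g_2U_{-\eta})\,d\xi\,d\eta=|\Sigma'|\Big(\frac2\cV\int\chi(u)e^udu+O(\|\chi\|_{C^3}T^{-\kappa_0})\Big).
\]
The left side is at least the required number if $\Sigma'$ is the larger square and $\chi\ge1_J$. It is at most that number if $\Sigma'$ is the smaller square and $\chi\le1_J$. In both cases we can arrange $\|\chi-1_J\|_1\ll\zeta$ and $\|\chi\|_{C^3}\ll\zeta^{-3}$. Take $\zeta=T^{-\kappa_0/4}$.
\end{proof}

\begin{proof}(of theorem \ref{thm:windows}(a))
Note that $\rho\ll Q$. We use the endpoint coordinates $(x,y)$ of lemma \ref{lem:bruhat}, and write $w^{-1}gw=V_{x'}G_{\ell'}U_{y'}$. Then
\begin{equation}\label{eqn:renormalize}
(wG_{L/2})^{-1}g\,(wG_{-L/2})=V_{Qx'}G_{\ell'-L}U_{Qy'}.
\end{equation}
Let $W'$ be the image of $W$ in the $(x,y)$-plane. Tile that plane by squares of side $\rho^{1/2}/Q$. The squares within $O(e^{-L})$ of $\partial W'$ have total area $O(\rho^{-1/2}|W|)$.

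By lemma \ref{lem:bruhat}(3), $(x',y')$ differs by $O(e^{-L})$ from the endpoint coordinates of the axis of $g$. If $(x',y')$ lies in the square with center $(x_0,y_0)$, then
\[
\ell'=\ell_g-2\log(1+x_0y_0)+O(\rho^{-1/2}).
\]
By (\ref{eqn:renormalize}) and lemma \ref{lem:box} with $T=\rho^{1/2}$, a square in $W'$ away from the boundary contributes
\[
\frac{2\rho}{\cV(1+x_0y_0)^2}\int_Je^udu+O(\rho^{1-\kappa})
\]
to $N$, where $\kappa=\min(\kappa_1,1)/2$. A square near the boundary contributes $O(\rho)$. Summing over the squares and using lemma \ref{lem:bruhat}(2) gives the result.
\end{proof}

By enlarging a window if necessary, we obtain the following bound for every $w$:
\begin{equation}\label{eqn:upper}
N\ll(1+Q|I|)(1+Q|I'|)\qquad\text{when } W=I\times I'.
\end{equation}

\subsection{Thin Windows}

For each conjugacy class in $\Gamma$ with length in $L+J$, take arclength measure on the corresponding primitive closed orbit in $T_1(S)$. Let $\nu_L$ be the sum of these measures. In this subsection, sums over $g$ are restricted to $\ell_g\in L+J$. For bounded Borel functions $\Theta$ on $T_1(S)$ and $\omega$ on $K$,
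\begin{equation}\label{eqn:unfold}
\cV\int\Theta\sum_g\omega(t_g,\alpha_g)\,d\lambda=\iint\omega(t,\alpha)\cos\alpha\int\Theta(vR_{-\alpha}B_{-t})\,d\nu_L(v)\,dt\,d\alpha.
\end{equation}
Indeed, the sum over the conjugacy class of $g$ unfolds to an integral over the quotient of $PSL_2(\R)$ by the centralizer of $g$ in $\Gamma$. The axis of $g$ has coordinates $(t,\alpha)$ relative to $w$ exactly when $w=vR_{-\alpha}B_{-t}$ with $v$ tangent to it. The volume form in these variables is given by lemma \ref{lem:bruhat}(1) and unimodularity.

Taking $\Theta=1$ and $\omega=1_K$, we deduce from part (a) that the mass of $\nu_L$ is
\begin{equation}\label{eqn:mass}
|\nu_L|=e^L\Big(\int_Je^udu+O(Q^{-\kappa})\Big).
\end{equation}

\begin{proof}(of theorem \ref{thm:windows}(b))
Put $\theta=\rho/Q$. Write $(y,z)$ for the coordinates $(t,\alpha)$, listed in such an order that $W=\{y\in I,\ z\in I_0\}$ with $|I|\ge|I_0|$. Then $|I|\ge\cE^{1/2}/Q\ge\theta$. By part (a) we may assume $|I_0|<\theta$. Since $\rho^2\le\cE^{1/2}\ll Q$, we have $\theta\ll Q^{-1/2}\ll1/\rho$. In particular, the windows used below lie in a slightly larger compact window than $K$.

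\emph{Step 1: comparison with a wider window.} Choose an interval $I_1\supset I_0$ of length $\theta$, and put
\[
\phi=\frac{1_{I_0}}{|I_0|}-\frac{1_{I_1}}{\theta}.
\]
Then $\|\phi\|_1\le2$. Also $\phi=\Phi'$, where $\Phi$ is Lipschitz, supported in $I_1$, and $|\Phi|\le1$.

Let $a:\R\to[0,1]$ be smooth, equal to $1_I$ except within $\theta$ of the endpoints of $I$, with $|a'|\ll1/\theta$. Define a function on $T_1(S)$ by
\[
\Theta=\sum_ga(y_g)\phi(z_g).
\]
Part (a) for the window $I\times I_1$, together with (\ref{eqn:upper}), gives
\[
\frac{|I_0|}{\theta}\sum_ga(y_g)1_{I_1}(z_g)=E+O(\rho^{-\kappa}\cE+\theta\cE+\rho^2)=E+O(\rho^{-\kappa}\cE).
\]
Here the term $\theta\cE$ accounts for the variation of $\cos\alpha$, and $\rho^2$ for the ends of $I$. So
\[
\sum_ga(y_g)1_{I_0}(z_g)=E+O(\rho^{-\kappa}\cE)+|I_0|\Theta.
\]
We may choose $a\le1_I$ or $a\ge1_I$, and $N$ lies between the two resulting sums. It is therefore enough to prove
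\begin{equation}\label{eqn:goal}
|I_0|^2\int\Theta^2d\lambda\ll\rho^2\cE\log\cE.
\end{equation}

\emph{Step 2: reduction to closed curves.} Let $a(y_0)\phi(z_0)\ne0$, and let $(t_0,\alpha_0)$ be the same pair in the original order. Let $v$ be tangent to a closed geodesic. We claim that the mean of $\Theta$ over the closed curve $s\mapsto vG_sR_{-\alpha_0}B_{-t_0}$ is
\begin{equation}\label{eqn:claim}
O\big(\rho^2|I_0|^{-1}\log\cE\big).
\end{equation}
Granting this, apply (\ref{eqn:unfold}) with $\omega=a(y)\phi(z)$. Since $\|\omega\|_1\ll|I|$ and $|\nu_L|\ll e^L$, we get $\int\Theta^2d\lambda\ll|I|e^L\rho^2|I_0|^{-1}\log\cE$. This is (\ref{eqn:goal}).

\emph{Step 3: proof of the claim.} Along a lift of the curve, the coordinates of every axis move according to the vector field $(\dot y,\dot z)=(Y,Z)$ of lemma \ref{lem:motion}(1). This field has bounded derivatives and vanishes at $(y_0,z_0)$. On the line $z=z_0$, $|Z|$ equals $\cos\alpha_0|\sinh(t-t_0)|$ if $y=t$, and it equals $\cos\alpha_0|\tan\alpha-\tan\alpha_0|$ if $y=\alpha$. So there is a constant $C_1$ such that
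\begin{equation}\label{eqn:transverse}
|Z|\asymp|y-y_0|,\qquad |Y|+|\dot Z|\ll|y-y_0|
\end{equation}
whenever $z\in I_1$ and $|y-y_0|\ge C_1\theta$. Here $\dot Z=Y\partial_yZ+Z\partial_zZ$.

Use a smooth cutoff to write $a=a_1+a_2$, where $a_1$ is supported in $|y-y_0|\le2C_1\theta$ and $a_2$ vanishes on $|y-y_0|\le C_1\theta$. Then $a_2'$ is $O(1/\theta)$, and it is supported on three intervals of length $O(\theta)$.

By (\ref{eqn:upper}), a square of side $\theta$ contains $O(\rho^2)$ of the points $(y_g,z_g)$. So the part of $\Theta$ involving $a_1$ is $O(\rho^2/|I_0|)$ everywhere. For the other part, consider
\[
\Xi(s)=\sum_g\frac{a_2(y_g)\Phi(z_g)}{Z(y_g,z_g)}.
\]
This is a Lipschitz function on $T_1(S)$ evaluated along a closed curve, so its derivative has mean zero. For almost every $s$,
\[
\dot\Xi=\sum_ga_2(y_g)\phi(z_g)+\sum_g\Phi(z_g)\Big(\frac{a_2'Y}{Z}-\frac{a_2\dot Z}{Z^2}\Big)(y_g,z_g).
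\]
Cut the strip $z\in I_1$ into squares of side $\theta$. By (\ref{eqn:transverse}), the second sum is
\[
\ll\sum_{z_g\in I_1}\Big(|a_2'(y_g)|+\frac{a_2(y_g)}{|y_g-y_0|}\Big)\ll\frac{\rho^2}{\theta}\log\frac{2|I|}{\theta}.
\]
The same bound therefore holds for the mean of the first sum. Finally, $|I|/\theta\le\cE\theta/|I_0|$ and $\theta/|I_0|\ge1$. So $\theta^{-1}\log(2|I|/\theta)\ll|I_0|^{-1}\log\cE$. This proves (\ref{eqn:claim}), and with it part (b).

The last assertion of the theorem is the case $\rho=\cE^{1/4}$.
\end{proof}

\subsection{Proof of theorem \ref{thm:angle}}

\begin{proof}(of part (a))
The passage from the measures $\mu_{w,r,L}$ to closed geodesics follows \cite{Bow}. By (\ref{eqn:renormalize}) and lemma \ref{lem:bruhat}, we have $(w_t^+)^{-1}gw_t^-=V_\xi G_uU_\eta$ with
\begin{equation}\label{eqn:local}
(\xi-\eta,\,-\xi-\eta,\,u)=\big(Q(t_g-t),\,Q\alpha_g,\,\ell_g-L\big)+o(1),
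\end{equation}
uniformly as long as either triple is bounded.

Let $\chi$ be continuous and compactly supported on $\R^2$, and let $\varphi$ be as in lemma \ref{lem:box}. In (\ref{eqn:Psi}) take $\psi(V_\xi G_uU_\eta)=\varphi(\xi-\eta)\chi(-\xi-\eta,u)$. By (\ref{eqn:local}) and (\ref{eqn:upper}),
\[
\frac1r\int_0^r\Psi(\Gamma w_t^+,\Gamma w_t^-)\,dt=\frac1{rQ}\sum_{0\le t_g\le r}\chi(Q\alpha_g,\ell_g-L)+o(1).
\]
Under (\ref{eqn:criterion}) the left side tends to $\cV^{-1}\iint\chi(a,u)e^u\,da\,du$. Approximating the indicator function of $(a_1,a_2)\times J$ from above and below gives the angle formula.

For the failure, take $c$ and $w$ as in (\ref{eqn:special}). In both cases of the statement, (\ref{eqn:h}) shows that $h_c\to1$ uniformly on $[0,r]$. Suppose $g$ is counted by $N$, and put $t=t_g$. Then
\[
(w_t^-)^{-1}cg\,w_t^-=h_c(t)\,kV_\xi G_uU_\eta.
\]
Taking traces and using (\ref{eqn:local}) gives
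\[
|\tr(cg)|=e^{(\ell_g-L)/2}|Q\alpha_g|+o(1).
\]
An orientation-reversing isometry of trace $s$ is conjugate to $V_sk$. So by lemma \ref{lem:discrete}, $|\tr|$ omits an interval $(0,s_0)$ on $\Gamma c\Gamma$. With $(a_1,a_2)=(s_0/4,s_0/2)$ and $J=(0,1)$, we get $N=0$ for all large $L$.
\end{proof}

\begin{proof}(of parts (b) and (c))
When $L$ changes by at most $1/m$, both $\theta$ and $e^L$ change by a factor $1+O(1/m)$. Also $N$ is monotone in $W$ and in $L+J$. So it suffices to consider countably many cases, in each of which $a_1,a_2,J$ and $m$ are fixed and $L$ runs through $\frac1m\N$.

Fix $\zeta>0$ and let ${\cal B}_L=\{w:|N/E-1|>\zeta\}$. Theorem \ref{thm:windows}(b), with $\rho$ a large constant, gives
\begin{equation}\label{eqn:bad}
\lambda({\cal B}_L)\ll_\zeta\cE^{-1}\log\cE.
\end{equation}
In (b) we have $\cE\asymp L^{1+\eta}$, and the Borel--Cantelli lemma applies.

For (c), note that moving $w$ a small distance $d$ changes coordinates by $O(d)$. Let $\zeta'$ be small in terms of $\zeta$. If $w'$ is within $\zeta'\theta$ of ${\cal B}_L$, then $|N/E-1|>\zeta/2$ at $w'$ for one of two windows, obtained by enlarging or shrinking $W$ by $O(\zeta'\theta)$. So (\ref{eqn:bad}) also holds for the $\zeta'\theta$-neighborhood of ${\cal B}_L$. Since $\cE\asymp\theta^{1-1/\beta}$, the set ${\cal B}_L$ can be covered by $O(L\theta^{-(4-1/\beta)})$ balls of radius $\theta$. Hence $\limsup{\cal B}_L$ has dimension at most $4-1/\beta$.
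\end{proof}

\begin{proof}(of part (d))
We use a known property of palindromes (see \cite{GK}). Choose $g,h\in\Gamma$ with disjoint axes, and let $\Lambda$ be their common perpendicular. After passing to powers and inverses, $g$ and $h$ generate a free group of rank two and their axes cross $\Lambda$ in the same direction.

The reflection in $\Lambda$ conjugates each of $g$ and $h$ to its inverse. So it does the same to every palindrome in $g$ and $h$. The axis of a nontrivial palindrome is therefore perpendicular to $\Lambda$.

Consider the closed boundary arc that joins the attracting fixed points of $g$ and $h$ and avoids the repelling ones. Both $g$ and $h$ map it into itself. So it contains the attracting fixed point of every positive word. It follows that the axis of a positive palindrome crosses $\Lambda$ between the axes of $g$ and $h$, and in the same direction.

There are $2^m$ positive palindromes with $2m$ letters, and their translation lengths are $O(m)$. By the pigeonhole principle there is one unit segment of $\Lambda$ with the following property. For infinitely many $m$, it is crossed by $\gg2^m/m$ of their axes whose lengths lie in a single interval $L_m+[0,1]$, with $L_m=O(m)$. By discreteness, $L_m\to\infty$.

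Choose $w$ so that this segment is traced by $w_t$, $0\le t\le1$, with $w$ pointing in the direction of crossing. For $a_1<0<a_2$ and $J=[0,1]$ we get $N\ge e^{\sigma L_m}$ with some fixed $\sigma>0$, whatever $\theta$ is. On the other hand $E\asymp e^{(1-\beta)L_m}$. Take $\beta_0=1-\sigma$.
\end{proof}

\section{Counting Pants}\label{section:pants}

\subsection{Feet}

Lift $v$ to $T_1(\HH^2)$, and let $g\in\Gamma$ be the element representing $\gamma$ whose axis is tangent to $v$. Suppose the axis of $h\in\Gamma$ is tangent to $vG_sB_d$ with $d>0$. Put $\ell_1=\ell_g$ and $\ell_2=\ell_h$. If some $\ell_3>0$ satisfies
\begin{equation}\label{eqn:hexagon}
\cosh d-1=\frac{\cosh(\ell_3/2)+\cosh((\ell_1-\ell_2)/2)}{\sinh(\ell_1/2)\sinh(\ell_2/2)},
\end{equation}
then $g$ and $h$ generate the group of a pair of pants with boundary lengths $\ell_1,\ell_2,\ell_3$ \cite[lemma 5.1]{Bow}. Its foot is the basepoint of $vG_s$. Conversely, lifting the shortest arc from the first boundary component to the second recovers $h$. So $\Pi(\gamma,v,\delta)$ is the number of $h$ with $0\le s\le\delta$, $|\ell_2-L_2|<\epsilon$ and $|\ell_3-L_3|<\epsilon$.

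By the triangle inequalities there is $\sigma>0$ such that, when $\ell_i=L_i+O(1)$, equation (\ref{eqn:hexagon}) gives
\begin{equation}\label{eqn:seam}
d=2e^{(\ell_3-\ell_1-\ell_2)/4}(1+O(e^{-\sigma L})).
\end{equation}
Put $M=e^{(L_3-L_1-L_2)/4}$. This is exponentially small, and $D=M^2e^{L_2}$.

\begin{proof}(of theorem \ref{thm:twist})
The shortest arcs from the first boundary component to the other two start at antipodal points. So in (b) we may renumber and assume $r_1\ge r_2$.

Put $\zeta=X^{-\kappa'}$. Since $X\le D$, for small $\kappa'$ we have $M,e^{-\sigma L}\le\zeta$. Cut the arc into $\lceil1/\zeta\rceil$ equal pieces, and from now on let $\delta$ be the length of one piece. Then $\delta\le\zeta$. Moreover $\delta D^{1/2}\ge\zeta^{-A}$ in case (a), and $\delta D\ge\zeta^{-A}$ in case (b), where $A$ is as large as we please if $\kappa'$ is small. It suffices to prove
\begin{equation}\label{eqn:feet}
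\Pi(\gamma,v,\delta)=\delta D_\gamma(1+O(\zeta))
\end{equation}
for all pairs in case (a), and for all but a proportion $O(\zeta^2)$ of them in case (b).

Give $h$ the rescaled coordinates
\[
(p,q,u)=\big(t_h/M,\ \alpha_h/(\delta M),\ \ell_h-L_2\big).
\]
Relative to $v$, lemma \ref{lem:motion}(2) gives $d=Mp(1+O(\zeta))$ and $s=\delta(q/p)(1+O(\zeta))$ in the range of interest. Hence by (\ref{eqn:seam}), $h$ is counted exactly when $(p,q,u)$ lies in
\[
\Omega_\gamma=\big\{|u|<\epsilon,\ \ |4\log(p/2)+u+\ell_\gamma-L_1|<\epsilon,\ \ 0<q<p\big\},
\]
apart from points within $O(\zeta)$ of $\partial\Omega_\gamma$. Integrating in $q$, then $p$, then $u$, we find
\begin{equation}\label{eqn:volume}
\frac{D}{\cV}\int_{\Omega_\gamma}e^u\,dq\,dp\,du=D_\gamma.
\end{equation}

Cover a fixed bounded neighborhood of all the sets $\Omega_\gamma$ by $O(\zeta^{-3})$ grid cubes of side $\zeta$. Each cube defines a count $N_{L_2}(w;W,J)$. For this count $\cE=\zeta^2\delta D$, and $E$ equals $(1+O(\zeta))\delta D/\cV$ times the integral of $e^u$ over the cube. Call $w\in T_1(S)$ \emph{good} if $|N-E|\le\zeta^2\cE$ for every cube.

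Let $W_1=[0,\zeta M]\times[0,\zeta\delta M]$. Suppose that $w=vR_{-\alpha}B_{-t}$ is good for some $(t,\alpha)\in W_1$. Passing from $w$ to $wB_t$ shifts the first coordinate by $t$ and fixes the second. Passing on to $v$ changes both by $O(\alpha)$. So the rescaled coordinates relative to $w$ and to $v$ differ by $O(\zeta)$. Only $O(\zeta^{-2})$ cubes lie within $O(\zeta)$ of $\partial\Omega_\gamma$. Summing over the cubes and using (\ref{eqn:volume}), we obtain (\ref{eqn:feet}) for this $v$.

Apply theorem \ref{thm:windows} to the cubes with $\rho=(2C\zeta^{-2})^{1/\kappa}$. In case (a), the shorter side of each window is $\zeta\delta D^{1/2}e^{-L_2/2}\ge\rho e^{-L_2/2}$. So every $w$ is good, and we are done.

In case (b), let ${\cal B}$ be the set of $w$ that are not good. For large $A$ we have $\rho\le\cE^{1/4}$, and Chebyshev's inequality gives
\[
\lambda({\cal B})\ll\zeta^{-7}\rho^2\cE^{-1}\log\cE\ll\zeta^4.
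\]
It remains to pass from $\lambda$ to the singular measure $\nu_{L_1}$, defined with $J=(-\epsilon,\epsilon)$. Let ${\cal B}'$ be the set of $v$ such that $vR_{-\alpha}B_{-t}\in{\cal B}$ for all $(t,\alpha)\in W_1$. Put $N_1=N_{L_1}(\,\cdot\,;W_1,J)$. Since $L_1\ge L_2$, we have $e^{L_1}|W_1|\ge\cE\ge2$. So theorem \ref{thm:windows}(b) with $\rho=1$ gives $\|N_1\|_2\ll e^{L_1}|W_1|$. By (\ref{eqn:unfold}) and the Cauchy--Schwarz inequality,
\[
|W_1|\,\nu_{L_1}({\cal B}')\ll\int_{\cal B}N_1\,d\lambda\ll\lambda({\cal B})^{1/2}e^{L_1}|W_1|.
\]
By (\ref{eqn:mass}), ${\cal B}'$ accounts for a proportion $O(\zeta^2)$ of the pairs. Outside ${\cal B}'$ we have (\ref{eqn:feet}).
\end{proof}

\subsection{Four-Holed Spheres}

In this subsection $r_1=r_2=r_3=1$ and $J=(-\epsilon,\epsilon)$. So $D=e^{L/2}$ and $M=D^{-1/2}$. We need the following case of theorem 1.1 of \cite{GSW}. There the number of tubes is $\asymp H^2$, which can be arranged by adding tubes.

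\begin{thm}[\cite{GSW}]\label{thm:gsw}
Let $\sigma>0$, $H\geq1$ and $H^{-2}\le\delta\le H^{-1}$. Consider a family of $\delta\times1$ tubes in the unit square, with $O(1)$ members in each $H^{-1}\times1$ rectangle. If $m\ge\delta^{1-\sigma}H^2$, then the set of points lying in at least $m$ tubes has area $O_\sigma(\delta^{2-\sigma}H^4m^{-3})$.
\end{thm}

\begin{lem}\label{lem:rich}
Fix $\sigma>0$ and $C_2\ge1$. Let $D^{-1}\le\delta\le1$, $W=[-C_2M,C_2M]\times[-C_2\delta M,C_2\delta M]$ and $N=N_L(\,\cdot\,;W,J)$. If $L$ is large and $m\ge D^{2\sigma}\delta D$, then
\[
\lambda\{N\ge m\}\ll D^{\sigma}(\delta D)^2m^{-3}.
\]
\end{lem}

\begin{proof}
If $\delta D^{1/2}$ exceeds a small constant, then $N\ll\delta D$ by (\ref{eqn:upper}) and the set is empty. So assume that it does not. Since $\lambda$ is right-invariant, it suffices to prove the same bound, for each $w$, for the area of
\[
\{(\alpha_0/M,s)\in[0,1]^2:\ N(wR_{\alpha_0}G_s)\ge m\}.
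\]
Make the uniformly bi-Lipschitz change of variables $\xi=\tanh s/\cos\alpha_0$, $\xi'=\tan\alpha_0/M$. An axis counted by $N(wR_{\alpha_0}G_s)$ has coordinates $t,\alpha=O(M)$ relative to $w$. By lemma \ref{lem:motion}(3), it satisfies
\[
\Big|\,\xi'+\frac{\tanh t}{M}\,\xi-\frac{\tan\alpha}{M\cosh t}\Big|\ll\delta.
\]
This inequality defines a tube of width $O(\delta)$ in a bounded part of the $(\xi,\xi')$-plane. Its slope and intercept are bounded, and together they form a bi-Lipschitz function of $(t/M,\alpha/M)$. By (\ref{eqn:upper}), each square of side $D^{-1/2}$ contains $O(1)$ of these pairs. After rescaling by a constant, theorem \ref{thm:gsw} applies with $H=D^{1/2}$.
\end{proof}

\begin{proof}(of theorem \ref{thm:spheres})
Put $\delta=|I|/L$ and $X=\delta D$, so that $X\ge D^{\eta}$ for large $L$. Regard $\nu_L$ as a measure on pairs $(\gamma,v)$. We first show that
\begin{equation}\label{eqn:L2}
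\int\big(\Pi(\gamma,v,\delta)-\delta D_\gamma\big)^2d\nu_L=o(e^LX^2).
\end{equation}
Let $m_0=D^{2\sigma}X$, with $\sigma$ small in terms of $\eta$ and $\kappa'$. By theorem \ref{thm:twist}(b), the pairs with $\Pi\le m_0$ contribute $O(e^LD^{4\sigma}X^{2-\kappa'})$.

For the other pairs, let $N$ be as in lemma \ref{lem:rich} with $C_2$ large. As in the previous proof, $\Pi(\gamma,v,\delta)\le N(vR_{-\alpha}B_{-t})$ for all $(t,\alpha)\in[0,M]\times[0,\delta M]$. This window lies in $W$ and has area $e^{-L}X$. So (\ref{eqn:unfold}) gives
\[
e^{-L}X\int_{\Pi>m_0}\Pi^2\,d\nu_L\ll\int_{N>m_0}N^3\,d\lambda\ll LD^\sigma X^2.
\]
In the last step we used lemma \ref{lem:rich} on dyadic ranges of $N$. There are $O(L)$ ranges, because $N\ll D$. Thus these pairs contribute $O(e^LLD^\sigma X)$. This proves (\ref{eqn:L2}). By symmetry it also holds for the count $\Pi'$ of pants on the left of $\gamma$.

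The measure $\nu_L$ is invariant under the geodesic flow. So for every interval $I'$, (\ref{eqn:L2}) and the Cauchy--Schwarz inequality give
\[
\frac1{\delta^2}\int_{I'}\int\Pi(\gamma,v,\delta)\,\Pi'(\gamma,vG_\tau,\delta)\,d\nu_L\,d\tau\sim|I'|\int D_\gamma^2\,d\nu_L.
\]
The left side is at least $T_L(I)$ if $I'$ is $I$ enlarged by $\delta$ at each end. It is at most $T_L(I)$ if $I'$ is $I$ shrunk in the same way. In both cases $|I'|\sim|I|$. Finally, (\ref{eqn:mass}) applied to subintervals of $J$ gives $\int e^{-\ell_\gamma}d\nu_L\to2\epsilon$. Substituting the value of $D_\gamma$ finishes the proof.
\end{proof}

\section{Calculations}\label{section:calculations}

\subsection{Matrix Entries}

\begin{lem}\label{lem:h}
Let $q(t)=w_t^{-1}cw_tk$ and $f=f_c$. Then $\tr q$ is constant, $h_c=G_{L/2}\,q\,G_{-L/2}$, and
\[
q_{12}=f,\qquad q_{11}-q_{22}=2f',\qquad q_{21}=f-2f'',\qquad f'''=f'.
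\]
\end{lem}

\begin{proof}
The formula for $h_c$ follows from $G_{L/2}k=kG_{-L/2}$. Right multiplication by $k$ exchanges the columns, so $q_{12}=f$. We have $q(t)=B_{-t}q(0)B_t$, and so $2q'=qk-kq$. This gives $q_{12}'=-q_{21}'=(q_{11}-q_{22})/2$ and $(q_{11}-q_{22})'=q_{12}-q_{21}$. The remaining identities follow.
\end{proof}

\begin{lem}\label{lem:bruhat}
Let the geodesic tangent to $B_tR_\alpha$ run from $-y$ to $1/x$ in the upper half plane.
\begin{enumerate}
\item The volume form is $\cos\alpha\,dt\,d\alpha\,ds$ in the coordinates $B_tR_\alpha G_s$. It is $2e^u\,d\xi\,du\,d\eta$ in the coordinates $V_\xi G_uU_\eta$.
\item The map $(t,\alpha)\mapsto(x,y)$ is a diffeomorphism onto $(-1,1)^2$. We have $(x-y,-x-y)=(t,\alpha)+O(t^2+\alpha^2)$ near the origin, and $\cos\alpha\,dt\,d\alpha=2(1+xy)^{-2}dx\,dy$.
\item Let $(x,y)$ stay in a compact subset of $(-1,1)^2$, and let $\ell$ be large. Then translation by $\ell$ along this geodesic equals $V_{x'}G_{\ell'}U_{y'}$, where
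\[
(x',y',\ell')=\big(x,\,y,\,\ell-2\log(1+xy)\big)+O(e^{-\ell}).
\]
Conversely, if $(x',y')$ stays in a compact subset of $(-1,1)^2$ and $\ell'$ is large, then $V_{x'}G_{\ell'}U_{y'}$ is such a translation.
\end{enumerate}
\end{lem}

\begin{proof}
The first form in (1) is the Liouville measure in a flow box over a geodesic. The second is a multiple of the Haar measure $dg_{11}dg_{12}dg_{21}/g_{11}$. To first order at the identity, $B_tR_\alpha$ has upper right entry $(t+\alpha)/2$ and lower left entry $(t-\alpha)/2$. This gives the constant $2$, and also the expansion in (2).

The geodesics in (2) are those that cross the unit semicircle outwards. Both forms in (2) express the invariant measure on oriented geodesics, and they agree at the origin.

For (3), let $A(x,y)$ be the rank one matrix with rows $(1,y)$ and $(x,xy)$. It has the simple eigenvalues $1+xy$ and $0$, with eigenvectors $(1,x)$ and $(-y,1)$. The translation equals $e^{\ell/2}\big(A(x,y)/(1+xy)+O(e^{-\ell})\big)$, while $V_{x'}G_{\ell'}U_{y'}=e^{\ell'/2}\big(A(x',y')+O(e^{-\ell'})\big)$. Comparing entries gives the first statement. The converse follows because simple eigenvalues and their eigenvectors depend smoothly on the matrix.
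\end{proof}

\subsection{Changes of Frame}

\begin{lem}\label{lem:motion}
\begin{enumerate}
\item The coordinates $(t,\alpha)$ of a fixed geodesic relative to $vG_sR_{-\alpha_0}B_{-t_0}$ satisfy
\[
\frac{dt}{ds}=\sin\alpha_0-\cos\alpha_0\tan\alpha\cosh(t-t_0),\qquad\frac{d\alpha}{ds}=-\cos\alpha_0\sinh(t-t_0).
\]
\item The geodesic tangent to $vG_sB_d$, with $d>0$, has coordinates $(t,\alpha)$ relative to $v$ given by $\tanh t=\tanh d\cosh s$ and $\sin\alpha=\sinh d\sinh s$. Conversely, if $|\tan\alpha|<\sinh t$, then the geodesic with coordinates $(t,\alpha)$ is of this form, with $\tanh s=\tan\alpha/\sinh t$.
\item If a geodesic has coordinates $(t,\alpha)$ relative to $w$ and $(t',\alpha')$ relative to $wR_{\alpha_0}G_s$, then
\[
\frac{\sin\alpha'}{\cosh s\,\cos\alpha_0\,\cos\alpha\,\cosh t}=\frac{\tan\alpha}{\cosh t}-\tan\alpha_0-\frac{\tanh s}{\cos\alpha_0}\tanh t.
\]
\end{enumerate}
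\end{lem}

\begin{proof}
Let $\be_1=\operatorname{diag}(1,-1)$, $\be_2=k$ and $\be_3=\be_1\be_2$. These matrices anticommute, and $\be_1\be_3=\be_2$, $\be_3\be_2=\be_1$. We have $G_s=\exp(s\be_1/2)$, $B_t=\exp(t\be_2/2)$ and $R_\alpha=\exp(\alpha\be_3/2)$.

Represent the oriented geodesic tangent to $g$ by $g\be_1g^{-1}$. The geodesics tangent to $B_tR_\alpha$ and to $G_sB_d$ are then represented by
\begin{align*}
\bp(t,\alpha)={}&\cos\alpha\cosh t\,\be_1-\sin\alpha\,\be_2-\cos\alpha\sinh t\,\be_3,\\
&\cosh d\,\be_1-\sinh d\sinh s\,\be_2-\sinh d\cosh s\,\be_3.
\end{align*}
Comparing these gives (2).

In (1) we may translate $t$ and assume $t_0=0$. Then $d\bp/ds=\frac12[\bp,\bp(0,\alpha_0)]$, which equals
\[
\cos\alpha\sinh t\,(\sin\alpha_0\,\be_1+\cos\alpha_0\,\be_2)+(\cos\alpha_0\sin\alpha-\sin\alpha_0\cos\alpha\cosh t)\,\be_3.
\]
Write $p_i$ for the components of $\bp$. Differentiating $\sin\alpha=-p_2$ and $\tanh t=-p_3/p_1$ gives (1).

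For (3), conjugation by $R_{\alpha_0}G_s$ takes $\be_2$ to
\[
{\bf n}=\cosh s\,(\sin\alpha_0\,\be_1+\cos\alpha_0\,\be_2)+\sinh s\,\be_3.
\]
Hence
\[
\sin\alpha'=-\tfrac12\tr({\bf n}\,\bp)=\cosh s\,(\cos\alpha_0\sin\alpha-\sin\alpha_0\cos\alpha\cosh t)-\sinh s\cos\alpha\sinh t,
\]
which is (3).
\end{proof}

\end{document}
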